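\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\meas}{\operatorname{meas}}

\title{Nonlinear small-gain theorems for integral input-to-state stability of finite and infinite interconnections}
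\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of integral input-to-state stable (iISS) systems, given by dissipation inequalities whose decay rates may saturate. For finite networks we prove that the strong small-gain condition in matrix form implies iISS, for any number of subsystems, any interconnection graph and additive couplings. The condition is also necessary if stability is to survive a small increase of the gains, so the gap between the known necessary and sufficient conditions is closed. We determine when a sum of rescaled Lyapunov functions of the subsystems certifies the result. For infinite networks we construct an iISS Lyapunov function from a monotone limit property of the gain operator. The construction also gives sum-separable Lyapunov functions for cooperative systems on compact sets, and it characterizes the monotone operators on $\ell_\infty$ that have a path of strict decay.
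\end{abstract}

\section{Introduction}

Most large networks contain parts of limited capacity. A server handles a bounded number of requests per second, a road has a maximal outflow, and enzymes and actuators saturate. Such a part recovers from a temporary disturbance, but a lasting load above its capacity drives its state to infinity. The stability of the network then depends on how the parts load each other, and one would like to decide it from estimates for the individual parts.

\medskip
\textbf{State of the art: iISS theory.} Input-to-state stability (ISS) \cite{Son89} excludes saturating parts. The appropriate weaker notion is integral input-to-state stability (iISS) \cite{Son98}. It is characterized by a dissipation inequality whose decay rate need not be unbounded \cite{ASW00}. If this rate is increasing, the system is in addition ISS with respect to small inputs. The combination of both properties is called strong iISS \cite{CAI14}, and it is preserved under cascades \cite{CAI14b}.

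\medskip
\textbf{State of the art: finite networks.} Suppose that the Lyapunov functions of $n$ subsystems satisfy
\begin{equation}\label{eq:intro}
\dot V_i\le-\alpha_i(V_i)+\sum_{j\ne i}\gamma_{ij}(V_j)+\kappa(\|u\|),\qquad i=1,\dots,n,
\end{equation}
with increasing, possibly bounded rates $\alpha_i$. Put $A(s)=(\alpha_i(s_i))_i$ and $\Gamma(s)=(\sum_j\gamma_{ij}(s_j))_i$. The \emph{strong small-gain condition} asks for a $\rho\in\Kinf$ such that
\begin{equation}\label{eq:ssg}
(\id+\rho)\circ\Gamma(s)\not\ge A(s)\qquad\text{for all }s\in\R^n_+\setminus\{0\}.
\end{equation}
If all $\alpha_i$ are unbounded, conditions of this form imply ISS of the network \cite{DRW07,DRW10,DIW11}. The proofs use a path of strict decay that is unbounded in every component, and for bounded rates such a path need not exist.

For two iISS subsystems, small-gain theorems were obtained in \cite{Ito06,AA07,IJ09}, with necessity in \cite{IJ09} and an extension to parabolic equations in \cite{MI15}. For general $n$, Ito \cite{Ito12} showed that the matrix-form condition is necessary, and R\"uffer, Kellett and Weller \cite{RKW10} reduced the problem to a cooperative comparison system.

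The closest sufficient results are the following two. Ito, Jiang, Dashkovskiy and R\"uffer \cite{IJDR13} construct sum-type iISS Lyapunov functions for arbitrary graphs from conditions on cycles, assuming that subsystems with bounded rates have bounded outgoing gains. Cycle conditions are well suited to couplings aggregated by a maximum. For sums they require the coupling to be divided among the cycles in advance, and a division with constant weights loses information (Section~\ref{sec:star}). Ito and R\"uffer \cite{IR13} use a matrix-type criterion in a two-phase trajectory argument to obtain global asymptotic stability. Sum-type Lyapunov functions for networks of ISS systems are studied in \cite{DIW11,RI15}. \emph{To our knowledge, it has remained open whether \eqref{eq:ssg} implies iISS of the network \eqref{eq:intro} when $n\ge3$.}

\medskip
\textbf{State of the art: infinite networks.} Mironchenko, Kawan and Gl\"uck \cite{MKG21} proved that an infinite network of ISS systems is ISS if a discrete-time system generated by the gains has the \emph{monotone limit property}. They related this property to a \emph{uniform small-gain condition}. Lyapunov-based results for infinite networks are given in \cite{KMS21,KMZ23,Kaw25}, and boundary control systems are treated in \cite{EZZL26}. All of these works concern ISS.

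\medskip
\textbf{Contribution.} \emph{Theorem~\ref{thm:finite} shows that \eqref{eq:ssg} implies strong iISS for every finite network, with no further hypothesis on the rates, the gains or the graph.} The subsystems may be infinite-dimensional. Theorem~\ref{thm:iff} gives the converse. Under \eqref{eq:ssg}, multipliers for a sum-type Lyapunov function exist exactly when bounded rates come with bounded outgoing gains (Corollary~\ref{cor:sum}). For bounded gains we also obtain an exact criterion that needs no margin $\rho$ (Corollary~\ref{cor:exact}).

\emph{Theorem~\ref{thm:lyap} is a Lyapunov-based iISS small-gain theorem for networks of arbitrary cardinality.} It yields a spectral criterion for infinite saturated networks (Corollary~\ref{cor:linear}).

Our method is that of \cite{MKG21}: bounds for the subsystems are improved repeatedly, and the limit of this monotone process is controlled by the uniform small-gain condition. We adapt it in three ways.
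\begin{itemize}
\item The bounds may take the value $\infty$. Gains with extended values also appear in \cite{IJDR13,IR13}.
\item An input of finite energy can produce excursions at arbitrarily late times. We therefore replace the tail suprema of \cite{MKG21} by levels that are exceeded only for a bounded total time.
\item The decreasing solutions of the discrete-time system are joined into a \emph{ladder}, a discrete relative of the paths in \cite{DRW10,Rue10}. A weighted sum of the excesses over its rungs is a Lyapunov function.
\end{itemize}

The appendices contain two further consequences. Appendix~\ref{app:coop} gives a sum-separable counterpart of the max-separable Lyapunov functions of \cite{RRD13,DIRR15}. Appendix~\ref{app:path} shows that the monotone limit property is equivalent to the existence of a path of strict decay, which is the hypothesis of the Lyapunov-based theorem in \cite{KMZ23}.

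\section{Preliminaries}

\paragraph{Notation.} We write $\R_+=[0,\infty)$ and $r^+=\max\{r,0\}$, with $(r-\infty)^+=0$. The class $\K$ consists of the continuous, strictly increasing functions $\R_+\to\R_+$ that vanish at $0$, and $\Kinf$ consists of the unbounded ones. A continuous $\beta:\R_+^2\to\R_+$ is in $\KL$ if $\beta(\cdot,t)\in\K$ for all $t$ and $\beta(r,\cdot)$ decreases strictly to $0$ for all $r>0$. A nondecreasing function on $\R_+$ is extended to $\infty$ by its limit. Scalar functions act on vectors componentwise.

Let $I$ be a nonempty set. We order $[0,\infty]^I$ componentwise, write $s\wedge s'$ for the minimum, and put $\|s\|=\sup_is_i$ and $\ell_\infty^+(I)=\{s:\|s\|<\infty\}$. For $J\subset I$, the vector $s_J$ agrees with $s$ on $J$ and vanishes elsewhere. The vector $\one$ has all entries equal to $1$, and $e_i$ is the $i$-th unit vector. Lebesgue measure is denoted by $\meas$.

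\paragraph{Comparison functions.} The following facts are standard, see \cite{Kel14}.

\begin{lemma}\label{lem:comp}
Let $m:\R_+\to\R_+$ be nondecreasing.
\begin{enumerate}
\item[(i)] If $m(r)\to0$ as $r\to0$, then $m$ has a majorant in $\Kinf$.
\item[(ii)] If $m>0$ on $(0,\infty)$, then $m$ has a minorant in $\K$. It can be taken in $\Kinf$ if $m$ is unbounded.
\item[(iii)] Let $b:\R_+^2\to\R_+$ satisfy $b(r,t)\le\sigma(r)$ for some $\sigma\in\Kinf$, and $\sup_{r\le R}b(r,t)\to0$ as $t\to\infty$ for every $R$. Then $b$ has a majorant in $\KL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $r+\int_1^2m(\theta r)\,d\theta$. For (ii) take $(1+r)^{-1}\int_0^rm$. For (iii) put $b^*(r,\tau)=\sup\{b(r',t):r'\le r,\ t\ge\tau^+\}$ and take $re^{-t}+\int_1^2\int_{t-1}^tb^*(\theta r,\tau)\,d\tau\,d\theta$.
\end{proof}

\paragraph{Differential inequalities.} For a continuous $f:[0,T]\to\R$ and an integrable $g$, we write $\dot f\le g$ if $f(t_2)-f(t_1)\le\int_{t_1}^{t_2}g$ for all $t_1\le t_2$.

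\begin{lemma}\label{lem:plus}
Let $v:[0,T]\to\ell_\infty^+(J)$ be continuous with $\dot v_i\le g_i$ for all $i\in J$. Let $s\in[0,\infty]^J$ and $W=\sup_{i\in J}(v_i-s_i)^+$. If $h$ is integrable and $g_i(t)\le h(t)$ whenever $v_i(t)>s_i$, then $\dot W\le h\ind{W>0}$.
\end{lemma}

\begin{proof}
The function $W$ is continuous. Suppose that $W\ge\delta>0$ on an interval $[p,q]$. Divide it into intervals $[\tau_1,\tau_2]$ on which $v$ varies by less than $\delta/2$ in norm. If $v_i(\tau_2)-s_i>\delta/2$, then $v_i>s_i$ on $[\tau_1,\tau_2]$, so $v_i(\tau_2)-s_i\le W(\tau_1)+\int_{\tau_1}^{\tau_2}h$. Taking the supremum over these $i$ and adding over the subintervals gives $W(q)-W(p)\le\int_p^qh$.

By continuity, this inequality holds for every component $(p,q)$ of $\{W>0\}\cap(t_1,t_2)$. The function $W$ vanishes at all endpoints of components, except possibly at $t_1$ and $t_2$. Summing over the components proves the claim.
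\end{proof}

Applied to a single function, the lemma bounds both the size and the duration of excursions.

\begin{corollary}\label{cor:occ}
Let $f\ge0$ be continuous with $\dot f\le g$. Suppose that $g\le-\ep+h$ on $\{f>r\}$, where $r\ge0$, $\ep>0$ and $h\ge0$ is integrable. Then
\[
\max f\le r+f(0)+\int_0^Th\qquad\text{and}\qquad\ep\meas\{f>r\}\le f(0)+\int_0^Th.
\]
\end{corollary}

\section{Control systems and their stability}

We need only part of the axioms used in \cite{MKG21}.

\begin{definition}
A \emph{control system} consists of a normed space $X$, a set of bounded measurable inputs $u$ on $\R_+$ with values in a normed space, containing $u=0$, and a continuous trajectory $\phi(\cdot,x,u):[0,t_m)\to X$ starting at $x$ for each state $x$ and input $u$. We require that the trajectory is unbounded if $t_m<\infty$. The system is \emph{forward complete} if $t_m=\infty$ for all $x$ and $u$.
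\end{definition}

\begin{definition}
A forward complete control system is \emph{iISS} if there are $\beta\in\KL$ and $\mu,\gamma\in\Kinf$ such that, for all $t,x,u$,
\[
\|\phi(t,x,u)\|\le\beta(\|x\|,t)+\mu\Bigl(\int_0^t\gamma(\|u(\tau)\|)\,d\tau\Bigr).
\]
It is \emph{strongly iISS} if, in addition, $\|\phi(t,x,u)\|\le\beta(\|x\|,t)+\mu(\|u\|_\infty)$ whenever $\|u\|_\infty$ is below some positive threshold.
\end{definition}

\section{Interconnections of iISS systems}

Fix a nonempty index set $I$. Given \emph{rates} $\alpha_i\in\K$, we put $A(s)=(\alpha_i(s_i))_{i\in I}$.

\begin{definition}
A \emph{gain operator} is a monotone map $\Gamma:[0,\infty]^I\to[0,\infty]^I$ with $\Gamma(0)=0$ that maps $\ell_\infty^+(I)$ into itself and whose components are lower semicontinuous on $\ell_\infty^+(I)$. It is \emph{generated by gains} if for each $i$
\[
\Gamma_i(s)=\sum_j\gamma_{ij}(s_j)\quad\text{for all }s,\qquad\text{or}\qquad\Gamma_i(s)=\sup_j\gamma_{ij}(s_j)\quad\text{for all }s,
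\]
where the $\gamma_{ij}:\R_+\to\R_+$ are continuous and nondecreasing, $\gamma_{ij}(0)=0$ and $\gamma_{ii}=0$.
\end{definition}

An operator generated by gains satisfies
\begin{equation}\label{eq:split}
\gamma_{ij}(s_j)\le\Gamma_i(s)\le\Gamma_i(s_J)+\Gamma_i(s_{I\setminus J})\qquad\text{for all }J\subset I.
\end{equation}
If $I$ is finite, it is continuous on the compact space $[0,\infty]^I$.

\begin{definition}
A \emph{profile} of $(A,\Gamma)$ is a pair of a continuous $v:[0,T]\to\ell_\infty^+(I)$ and a bounded measurable $w:[0,T]\to\R_+$ such that
\begin{equation}\label{eq:profile}
\dot v_i\le g_i(v,w):=-\alpha_i(v_i)+\Gamma_i(v)+w\qquad\text{for all }i\in I.
\end{equation}
Let $X_i$, $i\in I$, be normed spaces, and let $X$ be the space of bounded families $(x_i)$ with the supremum norm. A control system on $X$ is a \emph{network with supply rates $(A,\Gamma)$} if there are $V_i:X_i\to\R_+$ and $\psi_1,\psi_2,\kappa\in\Kinf$ with two properties. First, $\psi_1(\|x_i\|)\le V_i(x_i)\le\psi_2(\|x_i\|)$ for all $i$ and $x_i$. Second, along every trajectory, $v=(V_i(\phi_i))_{i\in I}$ and $w=\kappa(\|u\|)$ form a profile on each compact interval.
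\end{definition}

For finitely many ordinary differential equations with locally Lipschitz $V_i$, this is the situation of \eqref{eq:intro}. All our estimates are proved for profiles.

\begin{definition}
The pair $(A,\Gamma)$ is \emph{strongly iISS} if there are $\beta\in\KL$, $\mu,\gamma\in\Kinf$ and $c^*>0$ such that every profile satisfies, for all $c\in[0,c^*]$,
\begin{equation}\label{eq:E}
\|v(T)\|\le\beta(\|v(0)\|,T)+\mu(c)+\mu(E_c),\qquad E_c:=\int_0^T\gamma\bigl((w-c)^+\bigr).
\end{equation}
\end{definition}

In this case \emph{every network with supply rates $(A,\Gamma)$ is strongly iISS}. Indeed, $\psi_1(\|\phi\|)\le\|v\|\le\psi_2(\|\phi\|)$. The choice $c=0$ gives forward completeness and iISS, and $c=\kappa(\|u\|_\infty)$ gives the estimate for small inputs.

For a fixed $\gamma$, let $\Sc(R,c)$ be the set of profiles, of any length, with $\|v(0)\|\le R$ and $E_c\le R$. This set increases with $R$ and with $c$. The next lemma is a superposition principle of the kind found in \cite{AISW04,MW18}.

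\begin{lemma}\label{lem:super}
Suppose that there are $\gamma,\xi\in\Kinf$ and $c^*>0$ with the following properties.
\begin{enumerate}
\item[(S1)] For every $R$, $\max\|v\|$ is bounded on $\Sc(R,c^*)$.
\item[(S2)] The supremum of $\max\|v\|$ over $\Sc(r,r)$ tends to $0$ as $r\to0$.
\item[(S3)] For all $R,\ep>0$ and $c\in[0,c^*]$, $\meas\{\|v\|>\xi(c)+\ep\}$ is bounded on $\Sc(R,c)$.
\end{enumerate}
Then $(A,\Gamma)$ is strongly iISS.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:comp}(i) to the supremum of $\max\|v\|$ over $\Sc(r,\min\{r,c^*\})$. By (S1) and (S2), this gives $\sigma\in\Kinf$ such that, for all profiles and all $c\le c^*$,
\begin{equation}\label{eq:ugs}
\|v(T)\|\le\sigma\bigl(\max\{\|v(0)\|,E_c,c\}\bigr).
\end{equation}
Put $\mu(r)=\sigma(r+2\xi(r))$ and $d=(\|v(T)\|-\mu(c)-\mu(E_c))^+$. Then $d\le\sigma(\|v(0)\|)$, and $d=0$ if $E_c\ge\|v(0)\|$.

Now let $E_c\le\|v(0)\|\le R$ and $\ep>0$. Choose a finite set $F\subset[0,c^*]$ such that every $c\in[0,c^*]$ has some $c'\in F$ with $c'\ge c$ and $\xi(c')\le\xi(c)+\ep$. Applying (S3) to the elements of $F$ gives a time $\tau(R,\ep)$, independent of $c$, such that $T\ge\tau$ forces $\|v(t_0)\|\le\xi(c)+2\ep$ for some $t_0\le T$. Then \eqref{eq:ugs} on $[t_0,T]$ yields $d\le\sigma(4\ep)$. By Lemma~\ref{lem:comp}(iii), $d\le\beta(\|v(0)\|,T)$ for some $\beta\in\KL$.
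\end{proof}

\begin{definition}
A continuous $V:\ell_\infty^+(I)\to\R_+$ is a \emph{Lyapunov function} for $(A,\Gamma)$ if there are $\chi_1,\chi_2,\gamma_0\in\Kinf$ and $\alpha\in\K$ such that $\chi_1(\|v\|)\le V(v)\le\chi_2(\|v\|)$ and, along every profile,
\begin{equation}\label{eq:LF}
\dot V\le-\alpha(\|v\|)+\gamma_0(w).
\end{equation}
\end{definition}

For a network, $x\mapsto V((V_i(x_i))_i)$ is then an iISS Lyapunov function. The following lemma is the version for profiles of a result in \cite{CAI14}.

\begin{lemma}\label{lem:LF}
If $(A,\Gamma)$ has a Lyapunov function, then it is strongly iISS.
\end{lemma}

\begin{proof}
Put $\tilde\alpha=\alpha\circ\chi_2^{-1}$ and $\gamma=\gamma_0(2\,\cdot)$. Then $\dot V\le-\tilde\alpha(V)+\gamma(c)+\gamma((w-c)^+)$. Choose $c^*>0$ with $\gamma(c^*)<\tilde\alpha(\infty)$, and put $r_c=\tilde\alpha^{-1}(\gamma(c))$ for $c\le c^*$. Apply Corollary~\ref{cor:occ} with any $r>r_c$. On $\Sc(R,c)$ we obtain $V\le r_c+\chi_2(R)+R$ and a bound on $\meas\{V>r\}$. This gives (S1)--(S3), with $\xi(c)=\chi_1^{-1}(r_c)$ on $[0,c^*]$.
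\end{proof}

\section{Stability of discrete-time systems}

Let $I_b$ be the set of indices with bounded $\alpha_i$, let $I_u=I\setminus I_b$, and put
\[
Z=\{s\in[0,\infty]^I:\|s_{I_u}\|<\infty\}.
\]
The entries belonging to saturating subsystems are thus allowed to be infinite. In this section we make the following assumption.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(a)] There are $\underline\alpha,\overline\alpha\in\Kinf$ and $a>0$ such that $\alpha_i\le\overline\alpha$ for all $i$, $\alpha_i\ge\underline\alpha$ for $i\in I_u$, and $\alpha_i\le a$ for $i\in I_b$.
\item[(b)] $\|\Gamma(s)\|<\infty$ for all $s\in Z$.
\end{enumerate}
\end{assumption}

For finite $I$, part (a) always holds. If in addition $\Gamma$ is generated by gains, part (b) says that
\begin{equation}\label{eq:H}
\gamma_{ij}\text{ is bounded whenever }\alpha_j\text{ is bounded}.
\end{equation}

For a constant $c\ge0$, consider the system
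\begin{equation}\label{eq:disc}
A(x(k+1))\le\Gamma(x(k))+c\one,\qquad x(k)\in Z,\quad k=0,1,2,\dots
\end{equation}
It can be written as $x(k+1)\le G_c(x(k))$, where
\[
G_c(s)_i=\begin{cases}\alpha_i^{-1}(\Gamma_i(s)+c)&\text{if }\Gamma_i(s)+c<\alpha_i(\infty),\\ \infty&\text{otherwise.}\end{cases}
\]
The map $G_c:Z\to Z$ is monotone in $s$ and in $c$, and
\begin{equation}\label{eq:Glow}
G_c(s)\ge\overline\alpha^{-1}(c)\one,\qquad G_c(s)_i=\infty\quad\text{if }i\in I_b\text{ and }c\ge a.
\end{equation}

For $A=\id$, the next two properties are those introduced in \cite{MKG21}.

\begin{definition}
System \eqref{eq:disc} has the \emph{monotone limit property (MLIM)} if there are $\xi\in\Kinf$ and $c^*>0$ such that for all $c\ge0$, all $\ep>0$ and every decreasing solution $x(\cdot)$ there is $N$ with
\[
\|x(N)_{I_u}\|\le\ep+\xi(c),\qquad\text{and}\qquad\|x(N)\|\le\ep+\xi(c)\quad\text{if }c\le c^*.
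\]
It has the \emph{monotone bounded invertibility (MBI) property} if this holds for constant solutions. In other words, $x\in Z$ and $x\le G_c(x)$ imply $\|x_{I_u}\|\le\xi(c)$, and also $\|x\|\le\xi(c)$ if $c\le c^*$.
\end{definition}

\begin{proposition}\label{prop:mbi}
If $I$ is finite and $\Gamma$ is continuous on $[0,\infty]^I$, then MBI implies MLIM.
\end{proposition}

\begin{proof}
A decreasing solution converges to some $x\in Z$. By continuity, $A(x)\le\Gamma(x)+c\one$. Hence the MBI bounds hold for $x$, and they hold up to $\ep$ for $x(N)$ with $N$ large.
\end{proof}

\begin{definition}
A \emph{ladder} is a family of \emph{rungs} $s^k\in Z$ and \emph{margins} $\ep_k>0$, $k\in\Z$, such that
\begin{enumerate}
\item[(L1)] $s^k\ge G_{\ep_k}(s^{k+1})$, that is, $\alpha_i(s_i^k)\ge\Gamma_i(s^{k+1})+\ep_k$ whenever $s_i^k<\infty$;
\item[(L2)] $(\ep_k)$ is nondecreasing, and $\ep_k\to\infty$ as $k\to\infty$;
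\item[(L3)] $\|s^k\|\to0$ as $k\to-\infty$.
\end{enumerate}
\end{definition}

The rungs are not required to be ordered. By \eqref{eq:Glow}, $\inf_is_i^k$ is positive and tends to $\infty$ as $k\to\infty$.

\begin{proposition}\label{prop:ladder}
If \eqref{eq:disc} has the MLIM property, then a ladder exists.
\end{proposition}

\begin{proof}
Put $z(c)=\sup\{x\in Z:x\le G_c(x)\}$. By the MBI property, $z(c)\in Z$, and $\|z(c)\|\le\xi(c)$ for $c\le c^*$. We now use Tarski's argument. Monotonicity gives $z(c)\le G_c(z(c))$. Hence $G_c(z(c))$ belongs to the set that defines $z(c)$, and so $z(c)=G_c(z(c))$.

Choose an increasing sequence $(c_\nu)_{\nu\in\Z}$ of positive numbers, with limits $0$ and $\infty$, such that
\[
c_0\le c^*,\qquad c_1\ge a,\qquad\xi(c_{\nu-1})<\overline\alpha^{-1}(c_\nu)\quad\text{for all }\nu.
\]
For each $\nu$, the iterates $x^\nu(j)=G_{c_{\nu-1}}^{\,j}(z(c_{\nu+1}))$ form a decreasing solution of \eqref{eq:disc} with $c=c_{\nu-1}$. We claim that $x^\nu(N_\nu)\le z(c_\nu)$ for some $N_\nu\ge1$. By \eqref{eq:Glow}, $z(c_\nu)\ge\overline\alpha^{-1}(c_\nu)\one$. If $\nu\le1$, then $c_{\nu-1}\le c^*$, and MLIM gives the claim. If $\nu>1$, MLIM gives it on $I_u$, while $z(c_\nu)$ is infinite on $I_b$.

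Let block $\nu$ be the list $x^\nu(0),\dots,x^\nu(N_\nu-1)$. Write the blocks one after another in order of decreasing $\nu$, and label the resulting list $s^k$ in order of decreasing $k$. If $s^{k+1}$ lies in block $\nu$, put $\ep_k=c_{\nu-1}$. Inside a block, (L1) holds with equality. At the end of block $\nu$ it holds by the claim, because the next entry is $x^{\nu-1}(0)=z(c_\nu)$. Property (L2) is clear. Property (L3) holds because block $\nu$ lies below $z(c_{\nu+1})$.
\end{proof}

\section{Small-gain theorems}

\subsection{Lyapunov-based small-gain theorems}

\begin{theorem}[iISS small-gain theorem for arbitrary index sets]\label{thm:lyap}
Let Assumption~\ref{ass} hold, and let \eqref{eq:disc} have the MLIM property. Then $(A,\Gamma)$ has a Lyapunov function that is convex, monotone and Lipschitz on bounded sets. In particular, every network with supply rates $(A,\Gamma)$ is strongly iISS. If $I_b=\emptyset$, then \eqref{eq:LF} holds with $\alpha\in\Kinf$.
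\end{theorem}

\begin{proof}
Take a ladder and put $M_k=\|\Gamma(s^{k+1})\|$. These numbers are finite, and they stay bounded as $k\to-\infty$. Fix a partition of $I$ into $n$ nonempty sets $J$. The trivial partition suffices here, and another one is used in Theorem~\ref{thm:sum}. Define weights by
\[
\omega_0=1,\qquad\omega_{k-1}=\frac{\ep_k}{8n(M_k+\ep_k)}\,\omega_k\quad(k\in\Z).
\]
The sums $\Omega_k=\sum_{j\le k}\omega_j$ then satisfy
\begin{equation}\label{eq:weights}
\Omega_k\le2\omega_k,\qquad n\Omega_{k-1}M_k\le\tfrac14\omega_k\ep_k.
\end{equation}
Put
\begin{equation}\label{eq:V}
V(v)=\sum_{k\in\Z}\omega_k\sum_JW_{k,J}(v),\qquad W_{k,J}(v)=\sup_{i\in J}(v_i-s_i^k)^+.
\end{equation}

\textbf{Bounds.} On a bounded set, only the indices $k$ below some $k_0$ contribute to \eqref{eq:V}. There $V$ is Lipschitz with constant $n\Omega_{k_0}$, and $V(0)=0$. Clearly $V$ is convex and monotone. Moreover, $V(v)\ge\sup_k\omega_k(\|v\|-\|s^k\|)^+$. By (L3), this lower bound is positive for $v\neq0$ and unbounded in $\|v\|$. Lemma~\ref{lem:comp} now provides $\chi_1$ and $\chi_2$.

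\textbf{A pointwise estimate.} Let $v\ne0$ and $w\ge0$. The index $K=\max\{k:v\not\le s^k\}$ is well defined, and $v\le s^{K+1}$. Put
\[
h_k(v,w)=\begin{cases}M_K+w&\text{if }k<K,\\-\ep_K+w&\text{if }k=K,\\0&\text{if }k>K,\end{cases}
\]
and $h_k(0,w)=0$. If $v_i>s_i^k$, then $k\le K$. For $k=K$, property (L1) gives $\alpha_i(v_i)\ge\Gamma_i(v)+\ep_K$. For $k<K$, we have $\Gamma_i(v)\le M_K$. Therefore
\begin{equation}\label{eq:gh}
g_i(v,w)\le h_k(v,w)\qquad\text{whenever }v_i>s_i^k.
\end{equation}
At least one $W_{K,J}(v)$ is positive. Using \eqref{eq:weights}, we obtain
\begin{align*}
H(v,w)&:=\sum_k\omega_k\sum_Jh_k(v,w)\ind{W_{k,J}(v)>0}\\
&\le-\omega_K\ep_K+n\Omega_{K-1}M_K+n\Omega_Kw\le-\tfrac34\omega_K\ep_K+2n\omega_Kw.
\end{align*}
If $8nw\le\ep_K$, the last term is at most $\frac14\omega_K\ep_K$. Otherwise it is at most $2nw\sup\{\omega_k:\ep_k<8nw\}$, where $\sup\emptyset=0$. By (L2) and Lemma~\ref{lem:comp}(i), this function of $w$ has a majorant $\gamma_0\in\Kinf$.

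Next, $\omega_k\ep_k$ increases with $k$, and $K\ge k$ whenever $\|v\|>\|s^k\|$. Hence $\frac12\omega_K\ep_K\ge m(\|v\|)$, where $m(r)=\frac12\sup\{\omega_k\ep_k:\|s^k\|<r\}$. The function $m$ is finite, nondecreasing and positive on $(0,\infty)$. It is unbounded if $I_b=\emptyset$, since then all rungs are bounded. With the minorant $\alpha$ from Lemma~\ref{lem:comp}(ii), we obtain
\begin{equation}\label{eq:Hest}
H(v,w)\le-\alpha(\|v\|)+\gamma_0(w).
\end{equation}
This also holds for $v=0$.

\textbf{Dissipation.} Along a profile, $K$ is measurable and bounded above. So the functions $h_k(v(t),w(t))$ are measurable and bounded uniformly in $k$. By \eqref{eq:gh} and Lemma~\ref{lem:plus}, $\dot W_{k,J}\le h_k\ind{W_{k,J}>0}$. Summing by dominated convergence gives $\dot V\le H$, which is \eqref{eq:LF}. The statement about networks follows from Lemma~\ref{lem:LF}.
\end{proof}

\begin{theorem}[Sum-type Lyapunov functions]\label{thm:sum}
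In Theorem~\ref{thm:lyap}, let $I=\{1,\dots,n\}$. Then there are continuous nondecreasing functions $\lambda_i:\R_+\to\R_+$, positive on $(0,\infty)$ and bounded for $i\in I_b$, and there are $\alpha\in\K$, $\gamma_0\in\Kinf$ such that
\begin{equation}\label{eq:mult}
\sum_{i=1}^n\lambda_i(v_i)\bigl(-\alpha_i(v_i)+\Gamma_i(v)+w\bigr)\le-\alpha(\|v\|)+\gamma_0(w)\qquad\text{for all }v\in\R^n_+,\ w\ge0.
\end{equation}
Moreover, $V(v)=\sum_i\int_0^{v_i}\lambda_i$ is a Lyapunov function for $(A,\Gamma)$.
\end{theorem}

\begin{proof}
Use the partition into singletons. Then \eqref{eq:V} equals $\sum_i\int_0^{v_i}\lambda_i$ with $\lambda_i(r)=\sum_k\omega_k\ind{r>s_i^k}$, and \eqref{eq:mult} follows from \eqref{eq:gh} and \eqref{eq:Hest}. For $i\in I_b$ we have $s_i^k=\infty$ for large $k$, so $\lambda_i$ is bounded.

It remains to achieve continuity. Choose $\delta_k\in(0,\frac12)$ such that $\alpha_i((1-\delta_k)s_i^k)\ge\alpha_i(s_i^k)-\ep_k/2$ for all finite entries $s_i^k$. For every $\tau\in[0,1]$, the vectors $(1-\tau\delta_k)s^k$ form a ladder with margins $\ep_k/2$. In the preceding proof, $M_k$ and $\|s^k\|$ serve only as upper bounds. So the same $\omega_k$, $\alpha$ and $\gamma_0$ can be used for all these ladders. Average the resulting inequalities over $\tau$. Since $s_i^k>0$, the function $r\mapsto\int_0^1\ind{r>(1-\tau\delta_k)s_i^k}\,d\tau$ is continuous. The series defining the averaged $\lambda_i$ converges locally uniformly, so $\lambda_i$ is continuous.
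\end{proof}

\begin{corollary}[Spectral criterion]\label{cor:linear}
Let all $\alpha_i$ equal one bounded function $\alpha_*\in\K$. Let $\Gamma_i(s)=\sum_jp_{ij}\alpha_*(s_j)$, where $P=(p_{ij})$ is a nonnegative matrix with bounded row sums. If the spectral radius of $P$ on $\ell_\infty(I)$ is less than one, then $(A,\Gamma)$ is strongly iISS.
\end{corollary}

\begin{proof}
Assumption~\ref{ass} holds with $I_u=\emptyset$. Put $C=\sum_{j\ge0}\|P^j\|$. Every solution of \eqref{eq:disc} satisfies $\|\alpha_*(x(k))\|\le\|P^k\|\alpha_*(\infty)+Cc$. If $Cc<\alpha_*(\infty)$, it follows that $\limsup_k\|x(k)\|\le\alpha_*^{-1}(Cc)$. This gives MLIM, and Theorem~\ref{thm:lyap} applies.
\end{proof}

\subsection{The small-gain theorem for finite networks}

We come to the main result. It does not assume \eqref{eq:H}. The proof uses Proposition~\ref{prop:usg} below, which does not depend on this section.

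\begin{theorem}[iISS small-gain theorem for finite networks]\label{thm:finite}
Let $I=\{1,\dots,n\}$, let $\Gamma$ be generated by gains, and let the strong small-gain condition \eqref{eq:ssg} hold. Then $(A,\Gamma)$ is strongly iISS, and so is every network with these supply rates.
\end{theorem}

\begin{proof}
We verify (S1)--(S3) of Lemma~\ref{lem:super}. By Proposition~\ref{prop:usg}(i), the uniform small-gain condition \eqref{eq:usg} holds with some $\eta\in\K$. Fix $c^*\in(0,\eta(\infty))$ and a function $\xi\in\Kinf$ that equals $\eta^{-1}$ on $[0,c^*]$.

\textbf{Choice of $\gamma$, and (S2).} For a nonempty $C\subset I_u$, consider the rates $\alpha_i$ and gains $\gamma_{ij}$ with $i,j\in C$. They satisfy \eqref{eq:ssg} and \eqref{eq:H}. By Proposition~\ref{prop:usg}(ii) and Theorem~\ref{thm:lyap}, they have a Lyapunov function $V_C$, whose dissipation inequality \eqref{eq:LF} holds with some $\alpha_C,\gamma_C\in\Kinf$.

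The truncated operator $\Gamma^\flat(s)=\Gamma(s\wedge\one)$ is generated by bounded gains, and it satisfies \eqref{eq:ssg}. By the same two results, $(A,\Gamma^\flat)$ satisfies \eqref{eq:E} with some $\beta^\flat,\mu^\flat,\gamma^\flat$. Choose $\gamma\in\Kinf$ such that
\[
\gamma(r)\ge r,\qquad\gamma(r)\ge\gamma^\flat(r),\qquad\gamma(r)\ge\gamma_C(2r)\quad\text{for all }C.
\]
As long as $\|v\|\le1$, a profile of $(A,\Gamma)$ is a profile of $(A,\Gamma^\flat)$. For small $r$, a profile in $\Sc(r,r)$ therefore satisfies $\|v\|\le\beta^\flat(r,0)+2\mu^\flat(r)<1$ until $\|v\|$ first reaches $1$. So it never reaches $1$, and (S2) follows.

\textbf{Essential bounds.} Fix $c\in[0,c^*]$. Call $r\in\R_+$ an \emph{essential bound} for the index $i$ if, for every $R$, both $\max v_i$ and $\meas\{v_i>r\}$ are bounded on $\Sc(R,c)$. Let $\ell_i\in[0,\infty]$ be the infimum of the essential bounds for $i$, and put $J=\{i:\ell_i=\infty\}$. It suffices to prove
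\begin{equation}\label{eq:goal}
\|\ell\|\le\xi(c),
\end{equation}
since this gives (S1) and (S3). By definition, for all $R,\delta>0$ there is $L=L(R,\delta)$ such that on $\Sc(R,c)$
\begin{equation}\label{eq:L}
\max v_j\le L\quad\text{for }j\notin J,\qquad\meas\{v\not\le\ell+\delta\one\}\le L.
\end{equation}

\textbf{Step 1: $A(\ell)\le\Gamma(\ell)+c\one$.} Suppose that $\alpha_i(\ell_i)>\Gamma_i(\ell)+c$. Then $\Gamma_i(\ell)<\infty$, so $\gamma_{ij}$ is bounded for every $j\in J$. By continuity, there are $r\in[0,\ell_i)$ and $\delta,\ep>0$ with
\[
\alpha_i(r)\ge\Gamma_i(\ell+\delta\one)+c+\ep.
\]
Fix $R$. By \eqref{eq:L}, $\Gamma_i(v)$ is bounded on $\Sc(R,c)$ by some constant $M$. On the set $\{v_i>r\}$ we then have
\[
g_i(v,w)\le-\ep+M\ind{v\not\le\ell+\delta\one}+(w-c)^+.
\]
The last two terms have integral at most $ML+R$. By Corollary~\ref{cor:occ}, $r$ is an essential bound for $i$. This contradicts $r<\ell_i$.

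\textbf{Step 2: for every nonempty $C\subset J\cap I_u$, some gain $\gamma_{ij}$ with $i\in C$ and $j\in J\setminus C$ is unbounded.} Suppose that all these gains are bounded, and put $q(t)=\max_{i\in C}\Gamma_i(v(t)_{I\setminus C})$. By \eqref{eq:split}, $(v_C,w+q)$ is a profile of the subnetwork on $C$. The number
\[
b=\max_{i\in C}\Gamma_i\bigl((\ell+\one)_{I\setminus C}\bigr)
\]
is finite and does not depend on $R$. We have $q\le b$ whenever $v\le\ell+\one$. By \eqref{eq:L} with $\delta=1$, $q$ is bounded on $\Sc(R,c)$ by some constant $M$. Since $w+q\le(w-c)^++(c+q)$, we obtain
\[
\dot V_C\le-\alpha_C(\|v_C\|)+\gamma(c+b)+\gamma(c+M)\ind{v\not\le\ell+\one}+\gamma\bigl((w-c)^+\bigr).
\]
As $\alpha_C$ is unbounded, there is $r$, independent of $R$, such that $V_C>r$ implies $\alpha_C(\|v_C\|)\ge\gamma(c+b)+1$. By Corollary~\ref{cor:occ}, both $\max V_C$ and $\meas\{V_C>r\}$ are bounded on $\Sc(R,c)$. Since $V_C$ is bounded below by a $\Kinf$-function of $\|v_C\|$, every $i\in C$ has an essential bound. This contradicts $C\subset J$.

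\textbf{Step 3: approximation by finite vectors.} We construct $y^\nu\in\R^n_+$ with $y^\nu\to\ell$ as $\nu\to\infty$. Put $y_i^\nu=\ell_i$ for $i\notin J$, and $y_i^\nu=\nu$ for $i\in J\cap I_b$. The remaining entries are defined one at a time. Let $C\subset J\cap I_u$ be the set of indices not yet treated. If $C\ne\emptyset$, Step~2 gives $i\in C$ and $j\in J\setminus C$ with $\gamma_{ij}$ unbounded. Put
\[
y_i^\nu=\alpha_i^{-1}\bigl(\gamma_{ij}(y_j^\nu)\bigr).
\]
Then $y_i^\nu\to\infty$, because $y_j^\nu\to\infty$.

For $i\in J\cap I_u$, the construction and \eqref{eq:split} give $\alpha_i(y_i^\nu)\le\Gamma_i(y^\nu)$. For every other $i$ we have $\alpha_i(y_i^\nu)\le\alpha_i(\ell_i)<\infty$, and Step~1 gives $\alpha_i(\ell_i)\le\lim_\nu\Gamma_i(y^\nu)+c$. Altogether,
\[
A(y^\nu)\le\Gamma(y^\nu)+(c+o(1))\one.
\]
Now \eqref{eq:usg} yields $\eta(\|y^\nu\|)\le c+o(1)$. Hence $\eta(\|\ell\|)\le c<\eta(\infty)$, which is \eqref{eq:goal}.
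\end{proof}

\begin{remark}
Two limits of our results should be noted. The rates $\alpha_i$ are of class $\K$, so merely positive definite rates are not covered. For infinite networks we prove only sufficiency, and only under Assumption~\ref{ass}.
\end{remark}

\subsection{Example: two loops through one saturating subsystem}\label{sec:star}

Let $I=\{0,1,2\}$ and $q>0$. Put
\[
\alpha_*(r)=\frac r{1+r},\qquad\varphi_1(y)=\frac y{1+9y},\qquad\varphi_2(y)=\frac{9y^2}{1+9y},
\]
so that $\varphi_1+\varphi_2=\id$. Let all rates equal $\alpha_*$, and let
\[
\Gamma_0(s)=q\varphi_1(\alpha_*(s_1))+q\varphi_2(\alpha_*(s_2)),\qquad\Gamma_1(s)=\Gamma_2(s)=\alpha_*(s_0).
\]

\begin{proposition}
The pair $(A,\Gamma)$ is strongly iISS if and only if $q<1$.
\end{proposition}

\begin{proof}
If $q\ge1$, then $v\equiv\one$, $w\equiv0$ is a profile. If $q<1$, choose $\theta>1$ with $\theta^2q<1$. Suppose that $\theta\Gamma(s)\ge A(s)$, and put $y=A(s)$. Then $y_1,y_2\le\theta y_0$, and hence $y_0\le\theta^2qy_0$. So $s=0$, and Theorem~\ref{thm:finite} applies.
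\end{proof}

For comparison, divide the rate $\alpha_0$ between the two cycles in constant fractions $d_1+d_2=1$, or bound the sum in $\Gamma_0$ by a maximum with weights $1/d_j$. In both cases the cycle conditions require $q\varphi_j(y)\le d_jy$ for $0<y<1$. Letting $y\to0$ for $j=1$ and $y\to1$ for $j=2$ gives $d_1\ge q$ and $d_2\ge\frac9{10}q$. These conditions therefore fail for every $q>\frac{10}{19}$.

\subsection{Example: an infinite saturated chain}

On $\ell_\infty(\Z)$, consider the globally Lipschitz system
\begin{equation}\label{eq:chain}
\dot x_i=-\tanh x_i+b_i(\tanh x_{i-1}+\tanh x_{i+1})+u,\qquad i\in\Z,
\end{equation}
where $b_i=b_0>0$ for even $i$ and $b_i=b_1>0$ for odd $i$. No subsystem is ISS. If $b_0>\frac12$, the two neighbors of an even subsystem can overload it even when $u=0$.

\begin{proposition}
System \eqref{eq:chain} is strongly iISS if and only if $4b_0b_1<1$.
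\end{proposition}

\begin{proof}
With $V_i=|x_i|$ we are in the setting of Corollary~\ref{cor:linear}, and $P^2\one=4b_0b_1\one$. This proves sufficiency. For necessity, let $u=0$ and take a positive initial state of period two. The solution stays nonnegative and of period two, and $\frac d{dt}(x_0+2b_0x_1)=(4b_0b_1-1)\tanh x_0$. If $4b_0b_1\ge1$, it does not tend to zero.
\end{proof}

\section{Small-gain conditions}

In this section, $I=\{1,\dots,n\}$ and $\Gamma$ is generated by gains.

\subsection{The strong and the uniform small-gain condition}

We say that the \emph{uniform small-gain condition} holds if there is $\eta\in\K$ with
\begin{equation}\label{eq:usg}
\max_i\bigl(\alpha_i(s_i)-\Gamma_i(s)\bigr)^+\ge\eta(\|s\|)\qquad\text{for all }s\in\R^n_+.
\end{equation}
The left-hand side is the distance from $\Gamma(s)-A(s)$ to $\R^n_+$. Thus \eqref{eq:usg} is the condition of \cite{MKG21}, except that $\eta$ may now be bounded.

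\begin{proposition}\label{prop:usg}
\begin{enumerate}
\item[(i)] Condition \eqref{eq:ssg} implies \eqref{eq:usg}.
\item[(ii)] If \eqref{eq:ssg} and \eqref{eq:H} hold, then \eqref{eq:disc} has the MLIM property.
\item[(iii)] If \eqref{eq:usg} holds and all gains are bounded, then \eqref{eq:disc} has the MLIM property.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:comp}(ii), it suffices to show that the left-hand side of \eqref{eq:usg} has a positive infimum on $\{\|s\|\ge r\}$ for each $r>0$. Otherwise there are $y^\nu\in\R^n_+$ with $A(y^\nu)\le\Gamma(y^\nu)+o(1)\one$ that converge in $[0,\infty]^n$ to some $\ell\ne0$. Put $J=\{i:\ell_i>0\}$. Then $\Gamma(y^\nu_{I\setminus J})\to0$, and \eqref{eq:split} gives
\[
\alpha_i(y_i^\nu)\le\Gamma_i(y_J^\nu)+o(1)\qquad\text{for }i\in J.
\]
The left-hand side stays away from zero, and hence so does $\rho(\Gamma_i(y_J^\nu))$. For large $\nu$ we obtain $A(y_J^\nu)\le(\id+\rho)\circ\Gamma(y_J^\nu)$. This contradicts \eqref{eq:ssg}.

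(ii), (iii) In both cases \eqref{eq:usg} and \eqref{eq:H} hold. By Proposition~\ref{prop:mbi}, it suffices to prove MBI. Let $x\in Z$ satisfy $A(x)\le\Gamma(x)+c\one$. As $\Gamma(x)$ is finite, the vectors $y^\nu=x\wedge\nu\one$ satisfy $A(y^\nu)\le\Gamma(y^\nu)+(c+o(1))\one$. Hence $\eta(\|x\|)\le c$, which is the required bound for small $c$. By Lemma~\ref{lem:comp}(i), it remains to show that for each fixed $c$ the norms $\|x_{I_u}\|$ of all such $x$ are bounded.

In case (iii) this is clear, since $\Gamma$ is bounded. In case (ii), suppose that it fails along a sequence $x^\nu$. We may assume that this sequence converges in $[0,\infty]^n$. The set $J=\{i\in I_u:x_i^\nu\to\infty\}$ is nonempty, and $\Gamma(x^\nu_{I\setminus J})$ is bounded by \eqref{eq:H}. So there is a constant $M$ with $\alpha_i(x_i^\nu)\le\Gamma_i(x_J^\nu)+M$ for $i\in J$. The left-hand side tends to infinity, so $\rho(\Gamma_i(x_J^\nu))\ge M$ for large $\nu$. Then $x_J^\nu$ violates \eqref{eq:ssg}.
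\end{proof}

\begin{corollary}\label{cor:exact}
If all gains are bounded, then $(A,\Gamma)$ is strongly iISS if and only if \eqref{eq:usg} holds.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:usg}(iii) and Theorem~\ref{thm:lyap}. Conversely, let $c$ be the left-hand side of \eqref{eq:usg}. Then $v\equiv s$, $w\equiv c$ is a profile of any length. If $c\le c^*$, letting $T\to\infty$ in \eqref{eq:E} gives $\|s\|\le\mu(c)$. Hence $c\ge\min\{c^*,\mu^{-1}(\|s\|)\}$, and Lemma~\ref{lem:comp}(ii) applies.
\end{proof}

\subsection{Necessity}

For $\rho\in\Kinf$, let $\Gamma^\rho$ be obtained from $\Gamma$ by replacing each gain $\gamma_{ij}$ with $(\id+\rho)\circ\gamma_{ij}$. Then
\begin{equation}\label{eq:rho}
\Gamma+\rho(\Gamma/n)\le\Gamma^\rho\le\Gamma+n\rho(\Gamma).
\end{equation}
The implication from (iii) to (i) below is in the spirit of \cite{IJ09,Ito12}. We include a short proof for our setting.

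\begin{theorem}\label{thm:iff}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The strong small-gain condition \eqref{eq:ssg} holds for some $\rho\in\Kinf$.
\item[(ii)] For some $\rho\in\Kinf$, every network with supply rates $(A,\Gamma^\rho)$ is strongly iISS.
\item[(iii)] For some $\rho\in\Kinf$, no network of scalar differential equations with supply rates $(A,\Gamma^\rho)$ has a nonzero equilibrium for $u=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Put $\rho'=\rho/(2n)$, $\psi=\id+\rho/2$ and $\rho''=\frac12\rho\circ\psi^{-1}$. By \eqref{eq:rho},
\[
(\id+\rho'')\circ\Gamma^{\rho'}\le(\id+\rho'')\circ\psi\circ\Gamma=(\id+\rho)\circ\Gamma.
\]
So Theorem~\ref{thm:finite} applies to $(A,\Gamma^{\rho'})$.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Let $\rho$ be as in (iii). Suppose that \eqref{eq:ssg}, with $\frac12\rho(\cdot/n)$ in place of $\rho$, fails at some $s\ne0$. By \eqref{eq:rho}, $\Gamma_i^\rho(s)>\alpha_i(s_i)$ whenever $s_i>0$. Hence there is a smooth, compactly supported $\theta:\R^n\to[0,1]$ with $\theta(s)=1$ and $\alpha_i(s_i)\theta(x)\le\Gamma_i^\rho(|x_1|,\dots,|x_n|)$ for all $i$ and $x$. Consider
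\[
\dot x_i=-\operatorname{sgn}(x_i)\,\alpha_i(|x_i|)+\alpha_i(s_i)\theta(x),\qquad i=1,\dots,n.
\]
The right-hand side is continuous and one-sided Lipschitz, so forward solutions are unique and global. With $V_i=|x_i|$, this is a network with supply rates $(A,\Gamma^\rho)$. It has the equilibrium $s$, which contradicts (iii).
\end{proof}

Finally, we show that \eqref{eq:H} is exactly what the sum-type construction requires.

\begin{corollary}\label{cor:sum}
Assume \eqref{eq:ssg}. There are continuous $\lambda_i:\R_+\to\R_+$, positive on $(0,\infty)$, that satisfy \eqref{eq:mult} for some $\alpha\in\K$ and $\gamma_0\in\Kinf$ if and only if \eqref{eq:H} holds.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:usg}(ii) and Theorem~\ref{thm:sum}. Conversely, let $\alpha_j$ be bounded. Taking $v=re_j$ and $w=\alpha_j(\infty)+1$ in \eqref{eq:mult} shows that $\lambda_j$ is bounded. Taking $v=re_j+e_i$ with $i\ne j$, and $w=0$, gives
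\[
\lambda_i(1)\gamma_{ij}(r)\le\lambda_i(1)\alpha_i(1)+\lambda_j(r)\alpha_j(r).
\]
So $\gamma_{ij}$ is bounded.
\end{proof}

\appendix

\section{Sum-separable Lyapunov functions for cooperative systems}\label{app:coop}

A vector field $f$ is \emph{cooperative} if $f_i$ is nondecreasing in $x_j$ for all $j\ne i$. Asymptotically stable cooperative systems have max-separable Lyapunov functions on compact state spaces, whereas on $\R^n_+$ neither a max-separable nor a sum-separable one need exist \cite{RRD13,DIRR15}. We obtain the sum-separable statement on compact sets from the following alternative.

\begin{theorem}
Let $B=\prod_{i=1}^n[0,b_i]$ with all $b_i>0$, and let $f:B\to\R^n$ be Lipschitz and cooperative with $f(0)=0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $f(s)\ge0$ for some $s\in B\setminus\{0\}$.
\item[(ii)] There are continuous nondecreasing $\lambda_i:[0,b_i]\to\R_+$, positive away from $0$, such that $\sum_i\lambda_i(s_i)f_i(s)<0$ for all $s\in B\setminus\{0\}$.
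\end{enumerate}
\end{theorem}

\begin{proof}
The two statements clearly exclude each other. Suppose that (i) fails. Choose $L>0$ such that $f+L\,\id$ is monotone on $B$. Let $h_i:[0,\infty]\to[0,b_i]$ be increasing homeomorphisms, and write $h(x)=(h_i(x_i))_i$. Put $\alpha_i=Lh_i$ and $\Gamma=f\circ h+Lh$. Then $\Gamma$ is a bounded gain operator that is continuous on $[0,\infty]^n$. Assumption~\ref{ass} holds with $I_u=\emptyset$.

The inequality $A(x)\le\Gamma(x)+c\one$ means $f(h(x))\ge-c\one$. Since $B$ is compact and (i) fails, its solutions tend to $0$ uniformly as $c\to0$. This gives MBI, and Proposition~\ref{prop:mbi} gives MLIM. Theorem~\ref{thm:sum} yields bounded multipliers $\tilde\lambda_i$ with $\sum_i\tilde\lambda_i(x_i)f_i(h(x))\le-\alpha(\|x\|)$. By continuity, this extends to $x\in[0,\infty]^n$. Take $\lambda_i=\tilde\lambda_i\circ h_i^{-1}$.
\end{proof}

Now let $f$ be locally Lipschitz and cooperative on $\R^n_+$, and let $0$ be a globally attractive equilibrium. Then (i) fails on every box, since a solution starting at a point with $f(s)\ge0$ is nondecreasing \cite{Smi95}. Hence, on every compact set, the system has a strict Lyapunov function $\sum_i\int_0^{x_i}\lambda_i$ that is sum-separable, convex and continuously differentiable.

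\section{Paths of strict decay}\label{app:path}

Let $I$ be arbitrary and let $\Gamma:\ell_\infty^+(I)\to\ell_\infty^+(I)$ be monotone. Following \cite{KMZ23}, a \emph{path of strict decay} is a family of functions $\sigma_i\in\Kinf$, $i\in I$, with three properties:
\begin{itemize}
\item $\sigma_{\min}\le\sigma_i\le\sigma_{\max}$ for all $i$, with some $\sigma_{\min},\sigma_{\max}\in\Kinf$;
\item the $\sigma_i$ are bi-Lipschitz on compact subsets of $(0,\infty)$, uniformly in $i$;
\item $(\id+\rho)\circ\Gamma(\sigma(r))\le\sigma(r)$ for some $\rho\in\Kinf$ and all $r\ge0$.
\end{itemize}
Existence results for special classes of operators are given in \cite{KMZ23,Kaw25}.

\begin{theorem}
A path of strict decay exists if and only if \eqref{eq:disc} with $A=\id$ has the MLIM property.
\end{theorem}

\begin{proof}
Assume MLIM. The proof of Proposition~\ref{prop:ladder} uses only the monotonicity of $\Gamma$ on $Z=\ell_\infty^+(I)$, so there is a ladder. Put $\tilde s^k=\inf_{j\ge k}s^j$. For $j\ge k$ we have $\Gamma(\tilde s^{k+1})+\ep_k\one\le\Gamma(s^{j+1})+\ep_j\one\le s^j$. Hence $\Gamma(\tilde s^{k+1})+\ep_k\one\le\tilde s^k$.

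Choose strictly increasing $\delta_k\in[\ep_k/2,\ep_k]$ and put $\sigma^k=\Gamma(\tilde s^{k+1})+\delta_k\one$. Then $\delta_k\one\le\sigma^k\le\tilde s^k$, and
\[
\Gamma(\sigma^{k+1})+\delta_k\one\le\sigma^k,\qquad\sigma^{k+1}-\sigma^k\ge(\delta_{k+1}-\delta_k)\one.
\]
Let $\sigma(0)=0$ and $\sigma(2^k)=\sigma^k$, and interpolate affinely. The first two properties follow, with $\sigma_{\min}$ and $\sigma_{\max}$ interpolating $\delta_k$ and $\|\sigma^k\|$. Choose $\rho\in\Kinf$ with $\rho(\|\sigma^k\|)=\delta_k$ for all $k$. For $r\in[2^k,2^{k+1}]$ we have $\Gamma(\sigma(r))\le\sigma^k-\delta_k\one$. Therefore $(\id+\rho)\circ\Gamma(\sigma(r))\le\sigma^k\le\sigma(r)$. The case $r=0$ follows from $\Gamma(0)\le\sigma^k$ for all $k$.

Conversely, let a path be given, and put $\eta=\rho\circ(\id+\rho)^{-1}\circ\sigma_{\min}\in\Kinf$. Then $\Gamma(\sigma(r))\le\sigma(r)-\eta(r)\one$. Let $x(\cdot)$ solve \eqref{eq:disc}. Fix $r_0>\eta^{-1}(c)$ and $R\ge r_0$ with $x(0)\le\sigma(R)$. The uniform Lipschitz bound on $[r_0,R]$ gives $\delta>0$ such that, for $r\in[r_0,R]$, the inequality $x(k)\le\sigma(r)$ implies $x(k+1)\le\sigma(\max\{r-\delta,r_0\})$. Hence $\|x(N)\|\le\sigma_{\max}(r_0)$ for large $N$. This is MLIM with $\xi=\sigma_{\max}\circ\eta^{-1}$.
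\end{proof}

\end{document}
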